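# How many voters a majority decision needs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shelah proved that a family of tournaments on $n$ candidates, closed under permutations, yields every tournament by majority if and only if it has a non-regular member. Kalai asked how many voters are needed and how large the majorities can be made. We bound both quantities in terms of one parameter $\sigma$, which measures the failure of regularity. At least about $n^2/(2\sigma)$ voters are needed, and $O(n^2/\sigma+n\log^2n)$ suffice. For $\sigma\le c\sqrt n$ we find the number exactly. In particular, for large odd $n$ the optimal bound in Shelah's theorem is the least odd integer $\ge(n^2-1)/8$.

## Annotated Content

§0 Introduction

§1 Basic definitions and facts

§2 Every even circulation is a short sum of voters

> [The main claim. It holds for copies of any tournament, regular or not.]

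§3 The number of voters and the size of the majority

> [We prove the bounds that hold for all $\sigma$.]

§4 Nearly balanced choice functions

> [We find the exact number of voters for small $\sigma$, hence the worst case.]

## §0 Introduction

McGarvey [McG53] showed that every tournament on $n$ candidates is the majority relation of a list of linear orders. By Stearns [Ste59] and Erdős and Moser [EM64], the number of orders needed is $\Theta(n/\log n)$. By Alon [Alo02], the share of the votes that can be guaranteed to the winner of every pair is $\frac12+\Theta(n^{-1/2})$.

Shelah [Sh09] replaced the linear orders by any family $\mathfrak D$ of choice functions on pairs, that is, of tournaments, which is *symmetric*: closed under permutations of the candidates. Let the *score* of a candidate be its number of wins minus its number of losses. Let $\sigma(A)$ be the sum of the absolute values of the scores in the tournament $A$, and let
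$$\sigma(\mathfrak D)=\max\{\sigma(A):A\in\mathfrak D\}.$$
Shelah's Theorem 0.1 says that every tournament is the majority of a list of members of $\mathfrak D$ iff $\sigma(\mathfrak D)>0$.

That theorem is followed by two questions of Kalai, one on bounding the length of the list and one on requiring a non-trivial majority. Accordingly, let $v(\mathfrak D)$ be the least $N$ such that every tournament is the strict majority of at most $N$ voters from $\mathfrak D$. Let $\mu(\mathfrak D)$ be the supremum of the $\mu$ such that every tournament can be obtained with each pair won by at least a $(1+\mu)/2$ share of the voters.

The closest later work is that of Larson, Matteo and Shelah [LMS10]. They extend the characterization to voters who may abstain, and consider bounds on the number of voters, which they describe as loose. Nehring and Pivato [NP10] estimate the number of voters in the wider setting of judgement aggregation. Our result is the following.

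**0.1 Theorem.** *There are absolute constants $c,C,n_0>0$ such that the following holds. Let $\mathfrak D$ be a symmetric family of tournaments on $n\ge n_0$ candidates, with $\sigma=\sigma(\mathfrak D)>0$.*

1) $\displaystyle \frac{2\lfloor n^2/4\rfloor}{\sigma}\le v(\mathfrak D)\le C\Big(\frac{n^2}{\sigma}+n\log^2n\Big)$.

2) *If $\sigma\le c\sqrt n$, then $v(\mathfrak D)$ is the least odd integer $\ge (n^2-1)/(2\sigma)$.*

3) $\displaystyle c\min\Big\{\frac{\sigma}{n^2},\frac1{\sqrt n}\Big\}\le\mu(\mathfrak D)\le\frac{3\sigma}{n^2}$.

4) *If $\mathfrak D$ is a single isomorphism class, then also $v(\mathfrak D)\ge cn/\log n$ and $\mu(\mathfrak D)\le C\sqrt{\log n/n}$.*

So $v$ is determined up to a constant factor when $\sigma\le n/\log^2n$, and $\mu$ when $\sigma\le n^{3/2}$. For every single isomorphism class, they are determined up to factors $O(\log^3n)$ and $O(\sqrt{\log n})$ respectively.

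For large $n$, every family in Shelah's theorem needs at most $(n^2+7)/8$ voters. The exact worst case for odd $n$ is given in 4.2. For even $n$ the worst case lies between $n/2$ and $O(n\log^2n)$. We do not know whether the factor $\log^2n$ can be removed. As in Shelah's Theorem 0.1, voters do not abstain and outcomes have no ties.

A by-product (3.4) is that any two tournaments can be overlaid so as to agree on $\frac12\binom n2+\Omega(n^{3/2})$ pairs. Yang and Zeng [YZ26], answering a question of Bollobás and Scott [BS15], proved that the product of the largest positive and the largest negative deviation from $\frac12\binom n2$ is $\Omega(n^3)$. We bound each factor separately.

Averaging over permutations and isolating a triangle are ideas from [Sh09] and [LMS10]. Products of disjoint transpositions are used for discrepancy in [BS15] and [YZ26]. The Gaussian signs with a sine correction in 2.5 come from work on Grothendieck's inequality [Kri79]. The main claim 2.2 is an analogue, for an arbitrary tournament, of Debord's theorem [Deb87] on the margins obtainable from linear orders.

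**0.2 Notation.** $X$ is the set of candidates, $n=|X|$ and $L=\log n$. We write $\|\cdot\|$ for the largest absolute value of an entry, $\delta_x$ for a unit vector and $\mathbf 1$ for the all-ones vector. Let $u\wedge u'=uu'^{T}-u'u^T$ and $(\nabla u)(x,y)=u_x-u_y$. Throughout, $n$ is sufficiently large and all implied constants are absolute.

## §1 Basic definitions and facts

**1.1 Definition.** 1) A tournament on a set $\Omega$ is identified with the skew-symmetric matrix $A$ having $A(x,y)=1$ when $x$ beats $y$. Its score vector is $A\mathbf 1$. For a bijection $\pi:Y\to\Omega$, the *copy* $A^\pi$ is given by $A^\pi(x,y)=A(\pi x,\pi y)$. We call $\pi x$ the *position* of $x$.

2) A list of tournaments with sum $M$ *gives* the tournament $R$ if $\operatorname{sign}M=R$, entry by entry.

3) A skew-symmetric matrix $Z$ is regarded as a flow with net outflow $Z\mathbf 1$. It is a *circulation* if $Z\mathbf 1=0$. It is *even* [*odd*] if all its off-diagonal entries are even [odd] integers.

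For skew-symmetric $M$ and $S\subseteq X$ we have
$$\sum_{x\in S,\ y\notin S}M(x,y)=\sum_{x\in S}(M\mathbf 1)_x.\tag{1}$$

**1.2 Fact.** 1) If a flow problem with integer lower and upper bounds on the edges and prescribed integer net outflows has a real solution, then it has an integer solution.

2) There is a graph $H$ on $X$, of maximum degree $O(1)$, in which every integer vector $u$ with sum zero is the net outflow of an integer flow bounded by $O(\|u\|)$.

3) Every tournament has a directed Hamiltonian path.

*Proof.* Parts 1) and 3) are the integral flow theorem and Rédei's theorem. For 2), take a bounded-degree expander [HLW06], so that $\Omega(|S|)$ edges leave each $S$ with $|S|\le n/2$. Apply the max-flow min-cut theorem. $\square$

**1.3 Definition.** For a real random variable $\xi$, we write $\xi\in\mathrm{SG}(v)$ if $\mathbb Ee^{\lambda\xi}\le e^{O(v)\lambda^2}$ for all real $\lambda$. This implies $\mathbb E\xi=0$.

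**1.4 Fact.** 1) If $\xi\in\mathrm{SG}(v)$, then $|\xi|=O(\sqrt{vL})$ except with probability $n^{-5}$. A sum of $O(1)$ variables in $\mathrm{SG}(v)$ is in $\mathrm{SG}(v)$. A sum of $j$ variables, each in $\mathrm{SG}(v)$ conditionally on the past, is in $\mathrm{SG}(jv)$.

2) If $|\xi|=O(1)$, or if $|\xi|\le|\xi'|$ for some $\xi'\in\mathrm{SG}(1)$, then $\xi-\mathbb E\xi\in\mathrm{SG}(1)$.

3) Let $F$ be a function of $j$ independent variables which changes by $O(1)$ when one of them is changed. Then $F-\mathbb EF\in\mathrm{SG}(j)$. The same holds for a function of a uniformly random injection of a $j$-set into a finite set, if it changes by $O(1)$ when the injection is followed by a transposition.

4) If $\xi$ is a random vector in $\mathbb R^k$ and $\langle z,\xi\rangle\in\mathrm{SG}(v)$ for every unit vector $z$, then $\|\xi\|_2=O(\sqrt{v(k+L)})$ except with probability $n^{-5}$.

5) A sum of independent variables bounded by $s$, with total variance $v$, is within $O(\sqrt{vL}+sL)$ of its mean except with probability $n^{-5}$.

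6) If $g,g'$ are jointly Gaussian standard variables with correlation $r$, then $\mathbb E[\operatorname{sign}g\operatorname{sign}g']=\frac2\pi\arcsin r$.

These are standard; see [Ver18]. Part 3) is Azuma's inequality for the martingale that exposes one value at a time. Part 4) follows by taking a $\frac12$-net of the sphere. Part 5) is Bernstein's inequality.

## §2 Every even circulation is a short sum of voters

In this section $A$ is any tournament on a set $\Omega$ of $m$ positions, where $n/2\le m\le n$. The case $m<n$ is needed only in §4.

**2.1 Definition.** 1) Let $Y\subseteq X$ and $|Y|=m$. A *packet* on $Y$ is a list of $12m$ bijections $\pi:Y\to\Omega$ in which every $y\in Y$ takes every position exactly $12$ times. Its *sum* is $\sum A^\pi$, extended by zero to $X\times X$.

2) A matrix is a *move on* $W\subseteq X$ if it vanishes outside $W\times W$ and is the sum of a packet on some $Y\supseteq W$. By relabelling $Y\setminus W$, it is then the sum of a packet on every $m$-set $Y\supseteq W$.

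**2.2 Main Claim.** *There are $r=O(1)$ sets $W_1,\dots,W_r\subseteq X$, each of size at most $n/1000$ and depending only on $X$, such that every even circulation $Z$ on $X$ is a sum of*
$$O\big(\|Z\|/\sqrt n+L^2\big)$$
*moves, each on one of the $W_i$. In particular, if $m=n$, then $Z$ is a sum of $O(\sqrt n\,\|Z\|+nL^2)$ copies of $A$.*

The proof takes the rest of the section. The obstacle is that $-A$ need not be a copy of $A$, so unwanted votes cannot be cancelled in pairs. We start instead from packets with sum zero and perturb them. This corrects the entries we aim at, but creates errors elsewhere. We confine these errors to a band around the diagonal, whose width is then halved repeatedly.

Let $I$ be the set of integers of absolute value at most $n/2001$, and identify it with a subset $W$ of $X$. Put $f_x=\delta_x-\delta_{x+1}$.

**2.3 Definition.** 1) An *array* is an integer-valued function $G$ on $\{(x,y)\in\mathbb Z^2:x-y\ge2\}$ which vanishes unless $x+1,y\in I$. The entry $(x,y)$ lies in *column* $y$ and on *diagonal* $x-y$. Let
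$$[G]=2\sum_{x,y}G(x,y)\,f_x\wedge f_y .$$

2) A *pattern* is a finite set $E$ of integers, no two consecutive. A shift $t$ is *admissible* if $E+t+\{0,1\}\subseteq I$. For $p\in E$, the *pair at* $p$ is $(p,p+1)$. For $S\subseteq E$, let $\tau_S$ be the product of the transpositions of the pairs at the members of $S$.

3) For a bijection $\alpha:\mathbb Z_m\to\Omega$ put $B=A^\alpha$. For distinct $p,q\in E$, read modulo $m$, let
$$\beta(p,q)=\tfrac12\big(B(p+1,q)+B(p,q+1)-B(p,q)-B(p+1,q+1)\big)\in\{0,\pm1,\pm2\}.$$

4) Given $E$, $\alpha$, a set $T$ of admissible shifts and signs $\varepsilon_t:E\to\{\pm1\}$ for $t\in T$, the corresponding *elementary array* is
$$\Delta(x,y)=\sum_{t\in T:\ x-t,\,y-t\in E}\beta(x-t,y-t)\,\frac{1-\varepsilon_t(x-t)\varepsilon_t(y-t)}2 .$$

**2.4 Claim.** *1) The zero matrix is a move.*

*2) If $\Delta$ is elementary, then $[\Delta]$ is a move on $W$.*

*3) Twice a sum of unit flows around vertex-disjoint directed triangles in $W$ is a move on $W$.*

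*Proof.* 1) Identify $Y$ with $\mathbb Z_m$. Let $D(\alpha)$ be the list of the $2m$ maps $x\mapsto\alpha(x-t)$ and $x\mapsto\alpha(t-x)$, for $t\in\mathbb Z_m$. Every $x$ takes every position twice. Put $F(d)=\sum_uB(u+d,u)$. Then $F(-d)=-F(d)$, so the sum of the corresponding copies has entries $F(x-y)+F(y-x)=0$. Hence any six lists of this kind form a packet with sum zero.

2) Identify $Y\supseteq W$ with $\mathbb Z_m$, extending the identification of $W$ with $I$. Take a packet as in 1) which includes $D(\alpha)$ and $D(\alpha\tau_E)$. For each $t\in T$, let $S=\varepsilon_t^{-1}(1)$ and $S'=E\setminus S$. Replace the two maps
$$\alpha(\cdot-t),\quad\alpha\tau_E(\cdot-t)\qquad\text{by}\qquad\alpha\tau_S(\cdot-t),\quad\alpha\tau_{S'}(\cdot-t).$$
Each candidate keeps the same two positions, so we still have a packet. Its sum changes by the translate by $t$ of
$$B^{\tau_S}+B^{\tau_{S'}}-B-B^{\tau_S\tau_{S'}}=2\sum_{p\in S,\ q\in S'}\beta(p,q)f_p\wedge f_q .$$
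[Why? An entry on the left vanishes unless one index is moved by $\tau_S$ and the other by $\tau_{S'}$. In that case the identity is the definition of $\beta$.]

As $\beta$ is skew-symmetric, these changes add up to $[\Delta]$.

3) Number $Y$ by $\mathbb Z_m$ so that each triangle has the form $t\to t+1\to t+2\to t$. Since $A$ has a transitive triple, we can choose $\alpha$ with $B(0,1)+B(1,2)+B(2,0)=-1$. Take a packet as in 1) which includes $D(\alpha\pi)$ for the three even permutations $\pi$ of $\{0,1,2\}$. For each relevant $t$, replace the three maps $\alpha\pi(\cdot-t)$ by those with $\pi$ odd. Each candidate keeps the same positions. The entries along the triangle increase by $2$, and no other pair is affected. $\square$

From now on $\alpha$ is uniformly random. Let $\chi(p,q)=\beta(p,q)$ if $|\beta(p,q)|=1$, and $\chi(p,q)=0$ otherwise. Then:

$(*)_1$ $\theta:=\mathbb P(|\beta(p,q)|=1)\ge\frac13$, and $\theta$ depends only on $A$.

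[Why? $2\beta(p,q)$ is the sum of $A$ around a random $4$-cycle. So $|\beta(p,q)|=1$ iff the product of the four entries is $-1$. Multiply these products for the three cycles $1234$, $1243$, $1324$ on any four positions. Each pair occurs twice, and exactly three pairs occur in opposite directions. The result is $-1$, so at least one of the three products is $-1$.]

$(*)_2$ The following operations preserve the distribution of $\alpha$, also conditionally on its values outside the pairs involved.

- *Reversing* the pair at $p$ negates $\beta(p,\cdot)$ and $\chi(p,\cdot)$.
- *Exchanging* the pairs at $p$ and $p'$ negates $\beta(p,p')$, and exchanges $\chi(p,q)$ with $\chi(p',q)$ for all other $q$.

**2.5 Definition.** Let a pattern $E$ be partitioned into $P$ and $Q$, and let $T$ be a set of admissible shifts. Let $\gamma$ be a real function on $\mathbb Z^2$, vanishing at $(x,y)$ unless $x>y$, such that
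$$\sum_{q\in Q}\gamma(p+t,q+t)^2\le\tfrac14\qquad(p\in P,\ t\in T).\tag{2}$$
A *round* with these data is the following random array.

Choose $\alpha$, and independent standard Gaussians $g_{t,p}$ for $t\in T$, $p\in E$. Put $s_t(p,q)=\sin\big(\frac\pi2\gamma(p+t,q+t)\big)$. For $q\in Q$ and $p\in P$ let
$$\varepsilon_t(q)=\operatorname{sign}g_{t,q},\qquad
\varepsilon_t(p)=\operatorname{sign}\Big(\lambda_{t,p}\,g_{t,p}-\sum_{q\in Q}\chi(p,q)s_t(p,q)g_{t,q}\Big).$$
Here $\lambda_{t,p}\ge0$ makes the variance in the bracket, given $\alpha$, equal to $1$. This is possible by (2).

The round is the sum of two elementary arrays. The first uses $\alpha$ and the $\varepsilon_t$. The second uses $\alpha\tau_P$ and the $\varepsilon_t$ with their signs changed on $P$.

Thus a round equals $\Delta^\times+\Delta^\circ$, where, writing $p=x-t$ and $q=y-t$,
$$\Delta^\times(x,y)=-\sum_t\beta(p,q)\varepsilon_t(p)\varepsilon_t(q),\qquad
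\Delta^\circ(x,y)=\sum_t\beta(p,q)\big(1-\varepsilon_t(p)\varepsilon_t(q)\big).$$
The first sum is over the $t\in T$ for which $p,q$ lie in different parts of $E$. The second is over those for which they lie in the same part.

For an integer $k\ge1$, let $\|G\|_{(k)}$ be the maximum of $\big(\sum_{y\in J}G(x,y)^2\big)^{1/2}$ over all $x$ and all sets $J$ of $2k$ consecutive integers. Undefined entries count as zero.

**2.6 Claim.** *In a round the following hold.*

*1) $\mathbb E\Delta^\times(x,y)=\theta\,\gamma(x,y)\,|\{t\in T:x-t\in P,\ y-t\in Q\}|$.*

*2) Every entry of $\Delta^\times-\mathbb E\Delta^\times$ and of $\Delta^\circ$ is in $\mathrm{SG}(|E|)$.*

*3) Suppose that $Q=\{0,2,\dots,2k-2\}$, that $\min P>\max Q$ and that $\|\gamma\|_{(k)}\le\frac12$. Then for every $x$ and every unit vector $z$ supported on $2k$ consecutive integers,*
$$\sum_yz_y\big(\Delta^\times-\mathbb E\Delta^\times\big)(x,y)\in\mathrm{SG}(k).$$

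*Proof.* 1) By 1.4(6), for $p\in P$ and $q\in Q$,
$$\mathbb E\big[-\beta(p,q)\varepsilon_t(p)\varepsilon_t(q)\mid\alpha\big]=|\chi(p,q)|\,\gamma(p+t,q+t).\tag{3}$$
Now average over $\alpha$. The terms with $x-t\in Q$ and $y-t\in P$ have mean zero, as $\gamma(y,x)=0$.

2) Fix $(x,y)$. Given $\alpha$, each of the two sums has at most $|E|$ terms, which are independent and bounded. So its deviation from its conditional mean is in $\mathrm{SG}(|E|)$. It remains to treat the conditional means as functions of $\alpha$. Note that each member of $E$ equals $x-t$ or $y-t$ for at most two values of $t$.

For $\Delta^\times$, apply (3) and 1.4(3).

A term with both indices $q,q'$ in $Q$ has conditional mean $\beta(q,q')$. This has mean zero by $(*)_2$, so 1.4(3) applies to the sum of these terms.

A term with both indices $p,p'$ in $P$ has conditional mean
$$\beta(p,p')\Big(1-\frac2\pi\arcsin\sum_{q\in Q}\chi(p,q)\chi(p',q)s_t(p,q)s_t(p',q)\Big).$$
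Fix $\alpha$ on the pairs at the members of $Q$. The expression then depends only on the values of $\alpha$ on the pairs at $p$ and $p'$. It changes sign when these pairs are exchanged, so its mean is zero. By 1.4(3), the sum of these terms is in $\mathrm{SG}(|E|)$ conditionally, hence unconditionally. Add the contributions by 1.4(1).

3) At most $4k$ shifts contribute, and the contribution of $t$ is
$$-\varepsilon_t(x-t)\sum_{q\in Q}z_{q+t}\,\beta(x-t,q)\,\varepsilon_t(q).$$
Given $\alpha$, these contributions are independent. In the inner sum the signs are independent and uniform, and the coefficients have Euclidean norm at most $2$. So by 1.4(1),(2), the deviation from the conditional mean is in $\mathrm{SG}(k)$.

By (3), the conditional mean is
$$\sum_yz_y\gamma(x,y)\sum_{t\in T:\ x-t\in P,\ y-t\in Q}|\chi(x-t,y-t)|.$$
It depends on $O(k)$ values of $\alpha$. For each $y$, a given pair occurs in at most one term of the inner sum. So a transposition changes the whole by at most $2\sum_y|z_y\gamma(x,y)|\le1$. Apply 1.4(3). $\square$

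In the next three claims we assume that $I$ has room for all the shifts used. This is checked in 2.10. The first claim makes the entries in a band small.

**2.7 Claim.** *Let $b\ge1$ be an integer and $a\ge L$. Suppose $G$ is supported on diagonals $\le20b$ and $\|G\|\le a\sqrt b$. By subtracting $O(a)$ elementary arrays we can obtain an array supported on diagonals $O(b)$, with entries $O(\sqrt{abL})$.*

*Proof.* For a large constant $K$ there is a pattern $E=P\sqcup Q\subseteq[1,Kb]$ such that
$$w(d):=|\{(p,q)\in P\times Q:p-q=d\}|\ge b\qquad(2\le d\le20b).$$
[Why? Label $1,\dots,Kb$ independently and uniformly by $0,1,2$. Put $p$ in $P$ if $p,p+1$ have labels $1,0$, and in $Q$ if they have labels $2,0$. Then $\mathbb Ew(d)\ge(K-21)b/81$, and one label changes $w(d)$ by $O(1)$. By 1.4(3), the probability of failure is at most $20b\,e^{-\Omega(Kb)}<1$.]

Let $T$ consist of the $t$ for which $Q+t$ contains a non-zero column of $G$. Put $\nu=\lceil27a\rceil$. Let $\gamma(x,y)=G(x,y)/(\theta\nu w(x-y))$ on the support of $G$, and $\gamma=0$ elsewhere. The sum in (2) is at most $180a^2/\nu^2\le\frac14$.

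By 2.6(1), the sum of $\nu$ independent rounds has mean $G$. By 2.6(2), its entries differ from those of $G$ by variables in $\mathrm{SG}(\nu b)$. There are at most $n^2$ entries, so 1.4(1) finishes the proof. $\square$

The second claim removes small entries exactly, at the price of a random error on other diagonals.

**2.8 Claim.** *Let $\mathcal D$ be a finite set of integers $\ge2$, all of one parity. Suppose $G$ is supported on the diagonals in $\mathcal D$ and $\|G\|\le a$, where $a\ge L$. There is a random sequence of $O(a)$ elementary arrays, each written as $\Delta^\times+\Delta^\circ$, such that:*

*(a) the $\Delta^\times$ add up to $G$, except with probability $n^{-2}$;*

*(b) each $\Delta^\circ$ is supported on diagonals $\le\max\mathcal D-\min\mathcal D$, and its entries are in $\mathrm{SG}(|\mathcal D|)$ conditionally on the past.*

*Proof.* Use the pattern $\mathcal D\cup\{0\}$, and let $T$ be the set of non-zero columns of $G$. In an elementary array, let $\Delta^\times$ collect the terms that involve the pair at $0$, and $\Delta^\circ$ the other terms.

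At each step let $G'$ be $G$ minus the earlier $\Delta^\times$, and put $\eta_t(p)=\operatorname{sign}G'(p+t,t)\in\{0,\pm1\}$. Choose a fresh $\alpha$ and let
$$\varepsilon_t(0)=1,\qquad\varepsilon_t(p)=1-\eta_t(p)^2\chi(p,0)^2-\eta_t(p)\chi(p,0)\quad(p\in\mathcal D).$$
Thus $\varepsilon_t(p)=-1$ exactly when $\beta(p,0)=\eta_t(p)\ne0$. A zero entry of $G'$ stays zero. A non-zero entry moves one unit towards zero with probability $\theta/2\ge\frac16$, and is otherwise unchanged. By Hoeffding's inequality and a union bound, $\lceil100a\rceil$ steps give (a).

For (b), fix $\alpha(0)$ and $\alpha(1)$. A term of $\Delta^\circ$ has the form $\frac12\beta(p,p')(1-\varepsilon_t(p)\varepsilon_t(p'))$, and depends only on the pairs at $p$ and $p'$. Its average over the reversals of these two pairs is
$$-\tfrac12\eta_t(p)\eta_t(p')\,\chi(p,0)\chi(p',0)\,\beta(p,p').$$
This changes sign when the pairs are exchanged. So each term has mean zero, and 1.4(3) applies as in 2.6(2). $\square$

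The third claim clears a strip of diagonals. Applying 2.8 directly would cost $a\sqrt b$ arrays, so we first shrink the entries through a sequence of scales.

**2.9 Claim.** *Let $b\le n$ be a power of $2$, let $a\ge L$ and let $d\ge10b$. Suppose $G$ is supported on diagonals of one parity in $[d,d+2b]$, and $\|G\|\le a\sqrt b$. By subtracting $O(a)$ elementary arrays we can obtain an array supported on diagonals $\le10b$, with entries $O(\sqrt{abL})$.*

*Proof.* We go through stages $k=b,b/2,\dots,1$. At the start of stage $k$ we have an array $G_k$, supported on a set $\mathcal D_k$ of diagonals of one parity, and an integer $\nu_k$, such that
$$\|G_k\|_{(k)}\le\nu_kk/6.\tag{4}$$
Initially $G_b=G$, $\mathcal D_b\subseteq[d,d+2b]$ and $\nu_b=\lceil9a\rceil$.

At stage $k$ put
$$Q=\{0,2,\dots,2k-2\},\qquad P=\mathcal D_k+Q,\qquad\mathcal D_{k/2}=P-Q,\qquad\gamma=\frac{G_k}{\theta\nu_kk}.$$
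The range of diagonals grows by less than $2k$ at each end. So at all stages $P\subseteq\mathcal D_{k/2}\subseteq[d-4b,d+6b]$. In particular $P\cup Q$ is a pattern of size $O(b)$, with $P$ to the right of $Q$. By (4) we have $\|\gamma\|_{(k)}\le\frac12$, which implies (2).

Let $T$ consist of the $t$ for which $Q+t$ contains a non-zero column of $G_k$. Perform $\nu_k$ independent rounds, and let $G_{k/2}$ be $G_k$ minus the sum of their parts $\Delta^\times$.

For $(x,y)$ in the support of $G_k$, exactly $k$ shifts are counted in 2.6(1). Elsewhere $\gamma=0$. So, given the earlier stages, $G_{k/2}$ has mean zero. By 2.6(3) and 1.4(1),(4), there is a constant $C_1$ such that, except with probability $O(n^{-3})$,
$$\|G_{k/2}\|_{(k)}\le C_1\sqrt{\nu_kk(k+L)}.\tag{5}$$
If (5) fails, we stop. For $k>1$ let
$$\nu_{k/2}=\big\lceil\nu_k/2+72C_1^2(1+L/k)\big\rceil\ \ge\ 12C_1\sqrt{\nu_k(1+L/k)}.$$
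Then (5) gives (4) for $k/2$. The recursion also gives $\sum_k\nu_k=O(a+\log b+L)=O(a)$.

After stage $1$, the entries of $G_{1/2}$ are $O(a)$ by (5). Apply 2.8 to this array. With probability $1-o(1)$, the parts $\Delta^\times$ of the whole process now add up to exactly $G$.

What remains is minus the sum of the parts $\Delta^\circ$. There are $O(a)$ of them, all supported on diagonals $\le10b$. Their entries are in $\mathrm{SG}(b)$ conditionally on the past, by 2.6(2) and 2.8(b); after a stop we count them as zero. By 1.4(1), with probability $1-o(1)$ all entries of their sum are $O(\sqrt{abL})$. $\square$

**2.10 Claim.** *There is a constant $c_0>0$ such that, with $\ell=\lfloor c_0n\rfloor$, every array $G$ supported in $[1,\ell]^2$ is a sum of $O(\|G\|/\sqrt n+L^2)$ elementary arrays.*

*Proof.* Let $b_0$ be the power of $2$ in $[\ell,2\ell)$. We go through $b=b_0,b_0/2,\dots,1$. At the start of step $b$, the remaining array is supported on diagonals $\le20b$ and is bounded by $a_b\sqrt b$, where $a_b\ge L$. Initially $a_{b_0}=L+\|G\|/\sqrt{b_0}$.

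Apply 2.7. The result lies on $O(b)$ diagonals and is bounded by $O(\sqrt{a_bbL})=O(a_b\sqrt b)$. Split its part on the diagonals $>10b$ into $O(1)$ arrays as in 2.9, and apply 2.9 to each. This step uses $O(a_b)$ elementary arrays. It leaves an array on diagonals $\le10b$ with entries $O(\sqrt{a_bbL})$. So we can continue with
$$a_{b/2}=a_b/2+O(L).$$
Hence $\sum_ba_b=O(a_{b_0}+L^2)$.

After $b=1$ only the diagonals $2,\dots,10$ remain, with entries $O(a_1)$. Apply 2.8 to each of them separately. Here $|\mathcal D|=1$, so $\Delta^\circ=0$ and nothing is left.

Finally we check admissibility. Suppose the array is supported in $U\times U$ at the start of step $b$, where $U$ is an interval. In 2.7, every set $E+t$ lies within distance $O(b)$ of $U$. In 2.9 we have $d=O(b)$, and the columns spread by less than $4b$ in total, so the same is true there. The last applications of 2.8 add only $O(1)$. Summing over $b$, all the sets $E+t$ lie within distance $O(b_0)$ of $[1,\ell]$. So all shifts are admissible if $c_0$ is small enough. $\square$

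*Proof of 2.2.* Let $Z'=Z/2$ and $h=\|Z'\|$. We may assume $h\ge1$. Take $H$ from 1.2(2), orient its edges, and put $f_e=\delta_x-\delta_y$ for $e=(x,y)$.

$(*)_3$ $Z'=V-V^T$ for an integer matrix $V$ with zero row and column sums and $\|V\|=O(h)$.

[Why? The pairs on which $Z'$ is odd form a graph with even degrees. Sign its edges alternately along an Euler tour of each component. This gives a symmetric matrix with row sums in $\{0,\pm2\}$. Add even diagonal entries to make the row sums zero, and call the result $S$. Take $V=(Z'+S)/2$.]

$(*)_4$ $Z'=\sum_{e,e'\in H}C(e,e')\,f_e\wedge f_{e'}$ with integers $C(e,e')=O(h)$.

[Why? Write column $y$ of $V$ as $\sum_e\varphi_y(e)f_e$, where $\varphi_y$ is an integer flow bounded by an integer $K=O(h)$. The columns add up to zero, so $\sum_y\varphi_y$ is a circulation in $H$ bounded by $nK$.

Any integer circulation $\Phi$ bounded by $jK$ is a sum of $j$ integer circulations bounded by $K$. Indeed, the conditions $\|\psi\|\le K$ and $\|\Phi-\psi\|\le(j-1)K$ on a circulation $\psi$ have the real solution $\Phi/j$. Apply 1.2(1) and induct.

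Subtracting one such circulation from each $\varphi_y$, we may assume $\sum_y\varphi_y=0$ and $\|\varphi_y\|\le2K$. For each $e$, the vector $(\varphi_y(e))_y$ now has sum zero. By 1.2(2) it equals $\sum_{e'}C(e,e')f_{e'}$ with integers $C(e,e')=O(h)$. So $V=\sum C(e,e')f_ef_{e'}^T$, and $(*)_3$ gives the result.]

The terms with $e=e'$ vanish. We must express twice the sum of the other terms by moves.

*Case 1: $e$ and $e'$ are disjoint.* As $H$ has bounded degree, its edges can be partitioned into $O(1)$ induced matchings, each with at most $\ell/4$ edges. The union of any two of them consists of vertex-disjoint paths with at most two edges each.

For each such union, fix a set $W\subseteq X$ and an identification of $W$ with $I$ which takes these edges to pairs $\{x,x+1\}\subseteq[1,\ell]$. Assign each term to one union containing $e$ and $e'$. Twice the sum of the terms assigned to a union is $[G]$ for an array $G$ supported in $[1,\ell]^2$, with $\|G\|=O(h)$. Apply 2.10 and 2.4(2).

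*Case 2: $e$ and $e'$ share one vertex.* Then $f_e\wedge f_{e'}$ is a unit flow around a triangle. There are $O(n)$ such terms, and each triangle meets $O(1)$ others. So they can be split into $O(1)$ classes, each consisting of at most $\ell/4$ vertex-disjoint triangles.

Within a class, give each triangle $xyz$ a private fourth vertex $w$ outside the triangles of the class. As flows around cycles,
$$2(xyz)=(xyzw)+(yzxw)+(zxyw),\qquad(xyzw)=(\delta_x-\delta_z)\wedge(\delta_y-\delta_w).$$
So the even parts of the coefficients in the class are handled as in Case 1, using three matchings, each on at most $\ell$ vertices. The remaining coefficients are $0$ or $1$. Twice the sum of these remaining terms is a single move, by 2.4(3).

Only $O(1)$ sets $W$ were used, and they depend neither on $Z$ nor on $A$. $\square_{2.2}$

## §3 The number of voters and the size of the majority

Let $A$ be a tournament on $X$, with $s=A\mathbf 1$ and $\sigma=\sigma(A)$. Let $\mathcal K$ be the convex hull of its copies. Their average is $0$, so $0\in\mathcal K$.

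For a tournament $R$ on $X$ put $u_R=R\mathbf 1/n$. Then $u_R$ has sum zero, $\|u_R\|\le1$, and $R-\nabla u_R$ is a circulation bounded by $3$.

**3.1 Claim.** *1) For a constant $c_1>0$, every circulation $Z$ with $\|Z\|\le c_1/\sqrt n$ belongs to $\mathcal K$.*

*2) Suppose $\sigma>0$, and $u$ has sum zero and $\|u\|\le\sigma/(5n^2)$. Then $\nabla u=\mathbb EA^\pi$ for a random permutation $\pi$ satisfying $\mathbb P(\pi x=\omega)\le3/n$ for all $x,\omega$.*

*Proof.* 1) As $\mathcal K$ is closed, we may assume that $Z$ is rational and non-zero. Take a large $j$ for which $jZ$ is even. By 2.2, $jZ$ is a sum of $O(j\sqrt n\|Z\|)$ copies of $A$. This number is at most $j$ if $c_1$ is small. As $0\in\mathcal K$, we get $Z\in\mathcal K$.

2) Let $k=\lfloor n/2\rfloor$, and let $\Omega'$ consist of $k$ positions with the largest scores. Every $p\in[0,1]^X$ with sum $k$ is a convex combination of indicators of $k$-sets. Hence $\sum_{\Omega'}s_\omega\ge\sum p_\omega s_\omega$ for every such $p$. Take
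$$p_\omega=k/n+(\operatorname{sign}s_\omega-\zeta)/6,$$
where $\zeta$ is the average of the numbers $\operatorname{sign}s_\omega$. This gives $\sum_{\Omega'}s_\omega\ge\sigma/6$, so
$$\kappa:=\frac{\sum_{\Omega'}s_\omega}{k(n-k)}\ge\frac{2\sigma}{3n^2}.$$

If $S$ is a $k$-set and $\pi$ is uniform subject to $\pi(S)=\Omega'$, then $\mathbb EA^\pi=\kappa\nabla\mathbf 1_S$ by (1). The numbers $k/n+u_x/\kappa$ lie in $[0,1]$ and have sum $k$. Choose $S$ at random with these inclusion probabilities. Then $\mathbb EA^\pi=\nabla u$ and $\mathbb P(\pi x=\omega)\le1/k\le3/n$. $\square$

**3.2 Claim.** *If $\sigma>0$, every tournament $R$ is given by $O(n^2/\sigma+nL^2)$ copies of $A$.*

*Proof.* Put $s_*=\min\{n,\sigma\}$, so that $\|s\|\le s_*$. For a large constant $K$, let $\lambda$ be the least even integer $\ge K(1+Ls_*/n)$. Let $N_1$ be the least even integer $\ge5\lambda n^2/\sigma$. Then
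$$\lambda=O(L),\qquad N_1=O(n^2/\sigma+nL).$$

By 3.1(2) we can draw $N_1$ independent copies whose sum $M_1$ has mean $\lambda\nabla u_R$. In one copy, the score of $x$ has variance at most $\frac3n\sum s_\omega^2\le3\sigma s_*/n$. Put $z=M_1\mathbf 1-\lambda R\mathbf 1$, which has mean zero. If $K$ is large enough, 1.4(5) gives an outcome with
$$\|z\|=O\big(\sqrt{\lambda ns_*L}+s_*L\big)\le\lambda n/10,\qquad\|M_1\|=O\big(\lambda+\sqrt{N_1L}\big).$$

The matrix $M_1$ is even, so $z$ has even entries. The flow $\nabla z/n$ has net outflow $z$ and is bounded by $\lambda/5$. Applying 1.2(1) to $z/2$, we get an even flow $F$ with $F\mathbf 1=z$ and $\|F\|\le\lambda/5+2<\lambda$.

Now $M=\lambda R+F$ has sign $R$, and $M-M_1$ is an even circulation. By 2.2, $M-M_1$ is a sum of
$$O\big(\lambda\sqrt n+\sqrt{nN_1L}+nL^2\big)=O(N_1+nL^2)$$
copies of $A$. Together with the first $N_1$ copies, they have sum $M$. $\square$

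**3.3 Conclusion.** *Parts 1), 3) and 4) of Theorem 0.1 hold.*

*Proof.* Choose $A\in\mathfrak D$ with $\sigma(A)=\sigma(\mathfrak D)$. The upper bound on $v$ is 3.2.

Let $\mu>0$ be rational with $\mu\le\min\{\sigma/(10n^2),\,c_1/(6\sqrt n)\}$. By 3.1, both $2\mu\nabla u_R$ and $2\mu(R-\nabla u_R)$ lie in $\mathcal K$. Hence so does $\mu R$. Being rational, $\mu R$ is the average of a finite list of copies. This gives the lower bound on $\mu(\mathfrak D)$.

Next let $R$ be a tournament in which a set $S$ of $\lfloor n/2\rfloor$ candidates beats all the others. The positive scores of any voter add up to at most $\sigma/2$. So if $N$ voters from $\mathfrak D$, with sum $M$, give $R$, then by (1)
$$\lfloor n^2/4\rfloor\cdot\min_{x\ne y}|M(x,y)|\le N\sigma/2.\tag{6}$$
This gives the lower bound in 1) and the upper bound in 3).

Part 4) follows from the arguments usually given for linear orders. There are at most $(n!+1)^N$ lists of at most $N$ copies, and there are $2^{\binom n2}$ tournaments. So $v=\Omega(n/L)$.

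Write $\langle M,M'\rangle=\sum_{x<y}M(x,y)M'(x,y)$ for a fixed order on $X$. For a uniformly random $R$, Hoeffding's inequality and a union bound show that with positive probability $\langle A^\pi,R\rangle=O(n^{3/2}\sqrt L)$ for all $\pi$. Averaging over any list that gives this $R$, we get $\mu(\mathfrak D)\binom n2=O(n^{3/2}\sqrt L)$. $\square$

**3.4 Conclusion.** *For any tournaments $A$ and $R$ on $X$, some copy of $A$ agrees with $R$ on $\frac12\binom n2+\Omega(n^{3/2})$ pairs. Some copy also disagrees with $R$ on that many pairs.*

*Proof.* Let $Z=R-\nabla u_R$. Around every triangle, $Z$ has the same sum as $R$, and this sum is odd. So the squares of the three entries of $Z$ on the triangle add up to at least $\frac13$. Hence $\langle Z,Z\rangle\ge n(n-1)/18$.

As $Z$ is a circulation, $\langle Z,R\rangle=\langle Z,Z\rangle$. By 3.1(1), $c_1Z/(3\sqrt n)\in\mathcal K$. So $\langle A^\pi,R\rangle=\Omega(n^{3/2})$ for some $\pi$. For the second statement, replace $R$ by $-R$. $\square$

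## §4 Nearly balanced choice functions

To meet the bound (6) exactly, no voter may be wasted. The voters supplied by 2.2 have total score zero at every candidate. We therefore apply 2.2 only to the positions of score zero, and use the other positions of the same voters to supply score where it is needed.

**4.1 Claim.** *There is a constant $c>0$ such that the following holds. Suppose $0<\sigma=\sigma(A)\le c\sqrt n$, and let $N$ be the least odd integer $\ge(n^2-1)/(2\sigma)$. Then every tournament $R$ is given by exactly $N$ copies of $A$.*

*Proof.* Since $\sigma<n$, some score is zero. So $n$ is odd, all scores $s_\omega$ are even, and $4\mid\sigma$.

Let $\Omega^+,\Omega^-,\Omega^0$ be the sets of positions with positive, negative and zero score. Call the positions in $\Omega^+\cup\Omega^-$ *special*; there are at most $\sigma/2$ of them. Let $A_0$ be the restriction of $A$ to $\Omega^0$, and $m=|\Omega^0|$. Let $W_1,\dots,W_r$ be as in 2.2.

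Put $\Lambda=N\sigma/2$. This is an even integer, and $(n^2-1)/4\le\Lambda\le n^2/4+\sigma$. We say that a flow $F$ *follows* $R$ if $F(x,y)\ge0$ whenever $R(x,y)=1$.

*Step 1: a first choice of margins.* There is an odd matrix $M_0$ with sign $R$ and $\|M_0\|\le5$ such that the positive entries of $d=M_0\mathbf 1$ add up to $\Lambda$.

[Why? For an odd matrix $M$, the sum of the positive entries of $M\mathbf 1$ is even. By (1) it equals the largest net flow across a cut. For $M=R$ it is at most $(n^2-1)/4\le\Lambda$. It changes by at most $2$ when the weight of one edge is raised by $2$.

A random choice shows that some set has at least $n(n-1)/8$ edges of $R$ leaving it. Raise these edges to weight $5$, in steps of $2$, one edge at a time. At the end, the net flow across this cut is at least $6n(n-1)/8-n^2/4>\Lambda$. So the value $\Lambda$ is attained on the way.]

Let $X^\pm=\{x:\pm d_x>0\}$ and $U^\pm=\{x:\pm d_x\ge n/10\}$. Since $\|d\|\le5n$ and $\Lambda>n^2/5$, both $U^+$ and $U^-$ have at least $n/50$ members.

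In a tournament on $j$ vertices, at most $j/2+1$ vertices have out-degree less than $j/4$. So at least $n/100-1$ members of $U^+$ each beat, in $R$, at least $n/200$ members of $U^+$. Likewise, at least $n/100-1$ members of $U^-$ are each beaten by at least $n/200$ members of $U^-$. Call these candidates *good*.

*Step 2: reserving packets.* Let $\rho=\lfloor c_2n/\sigma\rfloor$, where $c_2>0$ is a small constant depending only on $r$. Reserve $\rho$ *slots* for each $W_i$.

For each slot and each special position $\omega$, *pin* to $\omega$ a good candidate outside the set $W_i$ of that slot. Take it from $U^+$ if $s_\omega>0$, and from $U^-$ otherwise. At most $r\rho\sigma\le rc_2n$ candidates are needed, so we can take them all distinct.

Consider one slot, and let $Y\supseteq W_i$ be the set of candidates not pinned in it. Any packet for $A_0$ on $Y$ extends, by the pins, to $12m$ copies of $A$. Their sum is the sum of the packet plus a skew-symmetric matrix $B$ which does not depend on the packet. Indeed, $B$ vanishes on $Y\times Y$, and if $x,x'$ are pinned to $\omega,\omega'$ and $y\in Y$, then
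$$B(x,x')=12m\,A(\omega,\omega'),\qquad B(x,y)=12\sum_{\omega''\in\Omega^0}A(\omega,\omega'')=O(\sigma).$$
The row sum of $B$ at $x$ is $12ms_\omega$. At $y\in Y$ it is zero by (1), since the special scores add up to zero.

Let $M_1$ be the sum of the matrices $B$ over all slots. It is even. Since no candidate is pinned twice, $\|M_1\|=O(n)$.

The number of voters not yet reserved is $N'=N-12mr\rho$. This number is odd, and it is at least $N/2$ if $c_2$ is small.

*Step 3: passing on the scores of the pinned candidates.* If $x\in U^+$ is pinned to $\omega$, send a total flow of $12ms_\omega$ from $x$ to the members of $U^+$ that it beats. As $x$ is good, this can be done in even amounts of size $O(s_\omega)$. If $x\in U^-$ is pinned to $\omega$, similarly send $12m|s_\omega|$ into $x$ from the members of $U^-$ that beat it.

The resulting flow $F_1$ is even and follows $R$, and $\|F_1\|=O(\sigma)$. Each member of $U^+$ receives a total of $O(r\rho\sigma)$, which is at most $n/10$ if $c_2$ is small. The same bound holds for the total sent by a member of $U^-$. We now fix $c_2$.

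Put $d'=(M_0+F_1-M_1)\mathbf 1$. Then:

- $d'$ has even entries, and $\|d'\|\le5n$;
- $d'\ge0$ on $X^+$, $d'\le0$ on $X^-$, and $d'=0$ elsewhere;
- the sum of $d'$ over $X^\pm$ is $\pm N'\sigma/2$.

*Step 4: the other $N'$ voters.* List the pairs $(\omega,t)\in\Omega^+\times\{1,\dots,N'\}$ lexicographically, and give $(\omega,t)$ the weight $s_\omega$. The total weight is $N'\sigma/2$. Let $x_1\to\dots\to x_j$ be a Hamiltonian path of $R$ restricted to $X^+$.

Cut the list into $j$ consecutive, possibly empty, blocks. Do this so that the first $i$ blocks form the shortest initial segment of weight at least $d'_{x_1}+\dots+d'_{x_i}$. Let $\varphi_i$ be the excess weight of that segment. It is even, $0\le\varphi_i<\sigma$, and $\varphi_0=\varphi_j=0$.

Block $i$ has weight $d'_{x_i}+\varphi_i-\varphi_{i-1}\le6n$. So it has at most $3n<N'$ members, and their second coordinates are therefore distinct. For each $(\omega,t)$ in block $i$, let voter $t$ put $x_i$ in position $\omega$. Send the flow $\varphi_i$ from $x_i$ to $x_{i+1}$.

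Do the same for $\Omega^-$ and $X^-$, with signs and edge directions reversed. The two paths carry an even flow $F_2$ which follows $R$, and $\|F_2\|\le\sigma$.

In each of the $N'$ voters, place the remaining candidates in $\Omega^0$ uniformly at random, independently of the other voters. Let $M_2$ be the sum of these voters. It is odd, and for every outcome
$$M_2\mathbf 1=d'+F_2\mathbf 1 .$$
For given $x,y$, at most $6n$ of these voters put $x$ or $y$ in a special position. The votes of the others on $\{x,y\}$ are independent and have mean zero. So we can fix an outcome with $\|M_2\|=O(n+\sqrt{NL})$.

*Step 5: filling the slots.* The matrix $M=M_0+F_1+F_2$ is odd and has sign $R$. By Steps 3 and 4,
$$Z=M-M_1-M_2$$
is an even circulation, and $\|Z\|=O(n+\sqrt{NL})$. By 2.2 for $A_0$, the matrix $Z$ is a sum of
$$O\big(\sqrt n+\sqrt{nL/\sigma}\big)$$
moves, each on some $W_i$. The ratio of this number to $n/\sigma$ is $O\big(\sigma/\sqrt n+\sqrt{\sigma L/n}\big)=O(c)+o(1)$. So, for small enough $c$, there are at most $\rho$ moves.

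Put each move in its own slot for the relevant $W_i$, as 2.1(2) allows. Fill the unused slots with packets of sum zero. We now have exactly $N$ copies of $A$, and their sum is $M_1+Z+M_2=M$. $\square_{4.1}$

**4.2 Conclusion.** *1) Part 2) of Theorem 0.1 holds.*

*2) For large odd $n$, the maximum of $v(\mathfrak D)$ over all symmetric families with a non-regular member is the least odd integer $\ge(n^2-1)/8$.*

*3) For large even $n$, this maximum is at least $n/2$ and is $O(n\log^2n)$.*

*Proof.* 1) Let $N$ be as in 4.1, so that $v(\mathfrak D)\le N$. Consider a list that gives the tournament used in (6). If its length is odd, then (6) shows that the length is at least $N$. If its length is even, then all margins are at least $2$, so the length is at least $(n^2-1)/\sigma\ge N$.

2) Here $\sigma$ is a positive multiple of $4$. The value $4$ is attained by the copies of a regular tournament with one edge reversed. By part 1), this value gives the largest $v$ in the range $\sigma\le c\sqrt n$. For larger $\sigma$, Claim 3.2 gives $v=O(n^{3/2})$.

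3) Here all scores are odd, so $\sigma\ge n$. Equality is attained by deleting one vertex from a regular tournament on $n+1$ vertices. Apply 0.1(1). $\square$
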